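# Classification of Galois canonical covers of the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with one exception, the finite groups that occur as Galois groups of canonical covers of $\mathbf P^2$. No restriction is placed on the degree, the group or the irregularity. We show that there are eighteen candidates, nine of them non-abelian, and that all of them occur except possibly the dihedral group of order $14$. We also show that the degree of a Galois canonical cover of any surface of minimal degree belongs to an explicit list of twelve numbers.

## Introduction

Canonical covers of surfaces of minimal degree are basic objects in the geography of surfaces of general type. Those of degree $2$ and $3$ were classified by Horikawa [Ho] and Konno [K], and the Galois ones of degree $4$ by Gallego and Purnaprajna [GP1], [GP2]. The last two authors predicted a precise numerology in higher degree. In particular they asked whether a Galois canonical cover can have prime degree greater than $3$ ([GP1], Question 3.4).

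The target that allows the highest degrees is the plane. Beauville's bound [Be] is $36$ in that case, and degrees $32$ and $36$ do occur (see [GPR] and [R]). Du and Gao [DG] classified the abelian canonical covers of the plane, among them Persson's cover of degree $16$ [Pe]. Dorothée and Gallego [DoG] have recently treated abelian covers of degree at most $8$ of the plane and of Hirzebruch surfaces. These classifications use the splitting of an abelian cover into line bundles [Pa], which is not available for other groups.

Here we allow an arbitrary group. For a finite abelian group $N$, let $D(N)=N\rtimes\mathbf Z_2$, where $\mathbf Z_2$ acts by inversion. Thus $D(\mathbf Z_n)$ is the dihedral group of order $2n$.

**Theorem.** *Let $\varphi:X\to\mathbf P^2$ be a Galois canonical cover with group $G$.*

*A) If $G$ is abelian, it is one of*
$$\mathbf Z_2,\quad \mathbf Z_2^2,\quad \mathbf Z_2^3,\quad \mathbf Z_2^4,\quad \mathbf Z_3,\quad \mathbf Z_3^2,\quad \mathbf Z_4,\quad \mathbf Z_2\times\mathbf Z_4,\quad \mathbf Z_6 .$$

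*B) If $G$ is not abelian, then either*

1. *$G$ is the alternating group $\mathfrak A_4$, and $\varphi$ is branched with index $3$ along a sextic; or*
2. *$G=D(N)$, where $N$ is $\mathbf Z_n$ with $3\le n\le 8$, $\mathbf Z_2\times\mathbf Z_4$ or $\mathbf Z_2\times\mathbf Z_6$, and $\varphi$ is branched with index $2$ along an octic.*

*Conversely, each of these groups, except possibly $D(\mathbf Z_7)$, is the Galois group of a canonical cover of $\mathbf P^2$.*

Part A and the existence of its groups are due to Du and Gao. The theorem is proved in Propositions 3.1–3.3 and in Section 4. It shows that Galois canonical covers of the plane exist in degrees
$$2,\ 3,\ 4,\ 6,\ 8,\ 9,\ 10,\ 12,\ 16,\ 24,$$
and in no other degree except possibly $14$. In Theorem 5.1 we prove that the remaining surfaces of minimal degree can add only $18$ to this list. This includes the answer to the question on prime degrees. We do not decide whether $14$ occurs, nor whether $18$ occurs for another target.

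The main step is to show that every element of $G$ acting non-trivially on $H^0(\omega_X)$ fixes a curve. Since plane curves meet, the local structure of the cover then restricts $G$ severely. Most of the surviving groups are removed by counting fixed points, as Nikulin [Ni] and Mukai [Mu] do for symplectic automorphisms of K3 surfaces. Two groups need more. We exclude $D(\mathbf Z_3^2)$ by adapting Zariski's argument on octics with sixteen cusps [Z]. We exclude $D(\mathbf Z_4^2)$ by studying four mutually bitangent conics, a type of configuration considered by Naruki [Na].

## 1. Galois canonical covers of surfaces of minimal degree

**Convention.** We work over $\mathbf C$.

**Notation.**

1) $W\subset\mathbf P^{r+1}$ is a surface of minimal degree $r$, possibly singular. "The plane" means the case $r=1$.

2) $X$ is a normal projective surface with canonical singularities, $S$ is its minimal resolution and $q$ is its irregularity.

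3) Types of singularities are written $\mathbf A_n,\mathbf D_n,\mathbf E_n$. Automorphisms act on cohomology by pull-back.

**Definition 1.1.** A surjective morphism $\varphi:X\to W$ is a *canonical cover* if $\omega_X$ is ample and base-point-free and $\varphi$ is given by $|\omega_X|$. It is *Galois* with group $G$ if $W=X/G$.

From now on $\varphi$ is a Galois canonical cover of degree $d=|G|$. We write $B_e$ for the part of the branch curve with ramification index $e$. We have $p_g=r+2$ and $K_S^2=dr$, so the Bogomolov–Miyaoka–Yau inequality reads
$$dr\le 9(r+3-q).\tag{1.1}$$
If equality holds, $S$ is a ball quotient. It then contains no rational curves, so $X=S$.

Since $G$ acts trivially on $W$, it acts on $H^0(\omega_X)$ through a character $\lambda$. We set
$$N=\ker\lambda,\qquad m=|G/N|.$$

**Lemma 1.2.** *If $g\in G$ fixes $s\in S$, its differential at $s$ has determinant $\lambda(g)$. Hence non-trivial elements of $N$ have finitely many fixed points, and $\lambda$ is injective on the inertia group of every curve. If $N'\subset N$ is normal in $G$, then $X/N'\to W$ is a Galois canonical cover.*

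*Proof.* For the first claim, evaluate at $s$ a $2$-form that does not vanish there. For the last, $X\to X/N'$ is étale in codimension $1$, and all sections of $\omega_X$ descend and generate the canonical sheaf of the quotient. Thus $X/N'$ has Gorenstein quotient singularities, which are canonical. ∎

Put $\psi(n)=n\prod_{p\mid n}(1+1/p)$.

**Lemma 1.3.** *Let $g\in N$ have order $n>1$, let $\mu(g)$ be its number of fixed points on $S$, and let $L(g)=1+p_g-\operatorname{tr}(g\,|\,H^1(\mathcal O_S))$.*

1. *$\mu(g)>0$.*
2. *If $L(g)$ is rational, then $\mu(g)=12L(g)/\psi(n)$.*
3. *If $q=0$, then*
$$b(N):=\frac1{|N|}\Big(e(S)+\sum_{g\in N\setminus\{1\}}\mu(g)\Big)\ge 2p_g+3 .$$

*Proof.* At a fixed point $s$ the eigenvalues of $g$ are $\zeta_s^{\pm1}$, with $\zeta_s$ a primitive $n$-th root of unity. The holomorphic Lefschetz formula gives $L(g)=\sum_s|1-\zeta_s|^{-2}$. Since $q\le p_g$, we have $L(g)\neq0$, which proves 1).

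The sum of $|1-\zeta|^{-2}$ over the non-trivial $n$-th roots of unity is $(n^2-1)/12$. By Möbius inversion its average over the primitive ones is $\psi(n)/12$. Averaging the Lefschetz formula over its Galois conjugates gives 2).

Finally, by the topological Lefschetz formula $b(N)=\dim H^*(S,\mathbf C)^N$. This space contains $H^0$, $H^4$, $H^{2,0}$, $H^{0,2}$ and the class of $K_S$. ∎

**Lemma 1.4.** *Let $x\in X$, with stabilizers $G_x$ and $N_x$.*

1. *If $N_x$ is abelian, it is cyclic or $\mathbf Z_2^2$. If it is cyclic of order at least $5$, every element of $G_x$ acts on it by $\pm1$.*

*Suppose moreover that $W$ is smooth at $\varphi(x)$.*

2. *$G_x$ is generated by the inertia groups of curves through $x$.*
3. *$G_x$ is abelian if, at $\varphi(x)$, the branch curve has normal crossings, or has two branches with indices $(4,4)$ or $(3,6)$.*
4. *If $\varphi(x)\in B_6$, then $G_x$ has an abelian subgroup of index at most $2$.*

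*Proof.* Write the germ $(X,x)$ as $\mathbf C^2/\Gamma'$ with $\Gamma'\subset SL_2$. After linearization, the lifts of the elements of $G_x$ form a finite group $\Gamma\subset GL_2$. We have
$$G_x=\Gamma/\Gamma',\qquad N_x=\Gamma^0/\Gamma',\qquad\text{where }\Gamma^0=\Gamma\cap SL_2 .$$
A non-cyclic finite subgroup of $SL_2$ has abelianization of order at most $4$. In a cyclic subgroup of $SL_2$, an element is determined up to inversion by its eigenvalues. These two facts prove 1).

If $\mathbf C^2/\Gamma$ is smooth, then $\Gamma$ is generated by reflections, which gives 2). At a normal crossing the local fundamental group of the complement is abelian.

For the remaining claims suppose that $\Gamma$ is not abelian. Its image in $PGL_2$ has three special orbits on $\mathbf P^1$, with stabilizers of orders $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Distinct branches of the branch curve correspond to distinct orbits of mirrors, and the index of a branch divides the order of the corresponding stabilizer. Hence the pairs $(4,4)$ and $(3,6)$ are impossible, and index $6$ forces a dihedral image. ∎

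**Lemma 1.5.** *If $W$ is the plane or a cone, then $H^1(\mathcal O_X)$ contains no one-dimensional representation of $G$. In particular $X/N$ is regular. If $W$ is the plane, then either $q=0$, or $q=2$ and $G$ acts on $H^0(\Omega^1_S)$ with determinant $\lambda$.*

*Proof.* The eigensheaf of a character in $\varphi_*\mathcal O_X$ is reflexive of rank one on the weighted projective plane $W$. It is therefore some $\mathcal O(k)$, and has no $H^1$. This proves the first claim and excludes $q=1$.

Let $W$ be the plane. By (1.1), $q\le3$. If $q=3$, then $G$ has order at most $9$ and an irreducible representation of dimension $3$, which is impossible. Let $q=2$. If the Albanese image were a curve, dividing by $G$ would give a non-constant morphism from $\mathbf P^2$ to a curve. Therefore $\Lambda^2H^0(\Omega^1_S)$ injects into $H^0(\omega_S)$. ∎

The next result is the basis of the classification.

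**Proposition 1.6.** *Assume that $q=0$ or that $W$ is the plane. Let $C$ be the preimage of a general hyperplane section. Then each $g\ne1$ in $G$ has exactly*
$$(r+1)\big(2-\lambda(g)-\overline{\lambda(g)}\big)$$
*fixed points on $C$. Consequently:*

1. *Every $g\notin N$ lies in the inertia group of a curve and has the same order as $\lambda(g)$. In particular $G=N\rtimes\mathbf Z_m$.*
2. *$m\in\{2,3,4,6\}$. If $m$ is even, then $N$ is abelian and is inverted by every element with $\lambda=-1$.*
3. *The branch degrees are as follows.*

| $m$ | degrees |
|---|---|
| $2$ | $\deg B_2=4(r+1)$ |
| $3$ | $\deg B_3=3(r+1)$ |
| $4$ | $\deg B_2=r+1,\ \deg B_4=2(r+1)$ |
| $6$ | $\deg B_2=\deg B_3=\deg B_6=r+1$ |

*Proof.* Give $H=\varphi^*\mathcal O_W(1)$ its natural linearization, so that $\omega_X\cong H\otimes\lambda$. Write $\lambda=\lambda(g)$, let $\tau$ be the trace of $g$ on $H^0(\Omega^1_S)$, and let $\chi_g$ denote the alternating trace on cohomology. By Hodge symmetry and Serre duality,
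$$\chi_g(\mathcal O_X)=1-\bar\tau+(r+2)\bar\lambda,\qquad \chi_g(H)=(r+2)-\bar\lambda\tau+\bar\lambda .$$
We have $\bar\tau=\bar\lambda\tau$. This is trivial if $q=0$, and otherwise follows from Lemma 1.5.

The curve $C$ is smooth and connected, and it is cut out by an invariant section of $H$. A second general invariant section cuts on $C$ a union of free orbits. Hence
$$\chi_g(\mathcal O_C)=\chi_g(H|_C)=\chi_g(H)-\chi_g(\mathcal O_X)=(r+1)(1-\bar\lambda).$$
By the topological Lefschetz formula, the number of fixed points on $C$ is twice the real part of this.

A general $C$ avoids the isolated fixed points, so 1) follows from Lemma 1.2. The algebraic integer $\lambda+\bar\lambda$ is rational, and $m\ne1$ because $p_g(W)=0$. Thus $m\in\{2,3,4,6\}$. If $\lambda(t)=-1$, all elements of $Nt$ are involutions, so $t$ inverts $N$ and $N$ is abelian. Part 3) follows by applying the fixed point formula to the cyclic cover $X/N\to W$. ∎

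## 2. Dihedral covers

When $m=2$, the surface $X/N$ is a double cover of $W$. We describe $X$ through the class group of this double cover, following the usual approach to dihedral covers (see [To]).

Let $Z$ be the plane or the quadric cone $\mathbf P(1,1,2)$. Let $\pi:X_0\to Z$ be a double cover with non-empty branch curve $B$ and involution $\iota$, and assume that $X_0$ has canonical singularities. By Kummer theory, finite subgroups $A\subset\operatorname{Cl}(X_0)$ correspond to connected abelian covers $p:X\to X_0$ that are étale in codimension $1$. The group of the cover is $N=A^\vee$, and $p_*\mathcal O_X=\bigoplus_{\eta\in A}\mathcal O(\eta)$.

**Lemma 2.1.**

1. *$X$ has canonical singularities, and $X\to Z$ is Galois with group $D(N)$.*
2. *Let $Z=\mathbf P^2$, $\deg B=8$ and $H=\pi^*\mathcal O(1)$. Then $X\to\mathbf P^2$ is a canonical cover if and only if $|H+\eta|=\emptyset$ for all $\eta\in A\setminus\{0\}$.*

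*Proof.* The claim on singularities holds because $p$ is étale in codimension $1$. Since $\operatorname{Cl}(Z)$ is torsion-free, $\eta+\iota^*\eta=\pi^*\pi_*\eta=0$ for $\eta\in A$. Thus $\iota$ lifts to $X$ and inverts $N$. An inertia element over $B$ splits the extension.

In 2) we have $\omega_X=p^*H$, so $H^0(\omega_X)=\bigoplus_{\eta\in A}H^0(H+\eta)$. Moreover $h^0(H)=3$. ∎

Suppose $B$ has a point $P$ of type $\mathbf A_{n-1}$. The local class group of $X_0$ over $P$ is $\mathbf Z_n$. If $\eta$ has local class $k$ with $0\le k<n$, set $|\eta|_P=\min(k,n-k)$.

**Lemma 2.2.** *In the situation of Lemma 2.1, 2), let $\eta$ be a torsion class. Suppose that $B$ contains two smooth conics $C$, each satisfying $\sum_{P\in C}|\eta|_P>4$, where the sum runs over the points of type $\mathbf A$. Then $|H+\eta|=\emptyset$.*

*Proof.* Let $D\in|H+\eta|$. Then $\pi_*D$ is a conic. Over $P$, write $X_0=\mathbf C^2/\mathbf Z_n$ with coordinates $s,t$ exchanged by $\iota$. The preimage of $D$ has an equation $h\in(s^k,t^{n-k})$, and $\pi_*D$ has equation $h(s,t)h(t,s)$. The curve $C$ is the image of a line $t=cs$, and $st$ is a parameter on it. So $(\pi_*D\cdot C)_P\ge|\eta|_P$. By Bézout's theorem $\pi_*D$ contains both conics, which is absurd. ∎

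## 3. Galois canonical covers of the plane

In this section $W$ is the plane. By (1.1) and Lemma 1.5 we have $d\le36$, and $q=0$ if $d>18$.

We use the following remark repeatedly. Any two components of the branch curve meet. If $x$ lies over a common point, then $G_x$ contains an inertia group of each of them.

**Proposition 3.1.** *If $m=6$, then $G=\mathbf Z_6$. If $m=4$, then $G=\mathbf Z_4$ or $\mathbf Z_2\times\mathbf Z_4$.*

*Proof.* Choose $g$ with $\lambda(g)$ of order $m$, and let $\gamma$ be its action on the abelian group $N$.

*Case $m=6$.* We have $\gamma^3=-1$. The elements of $Ng^2$ have order $3$, so $1+\gamma^2+\gamma^4=0$. Hence $\gamma^2-\gamma+1=0$. As $|N|\le6$, a non-trivial $N$ is either $\mathbf Z_3$ with $\gamma=-1$, or $\mathbf Z_2^2$ with $\gamma$ of order $3$. Let $n\in N\setminus\{1\}$.

If $N=\mathbf Z_3$, then $ng^2$ is not a power of an element of order $6$. It therefore generates an inertia group over a component of $B_3$. This component meets $B_6$. By Lemma 1.4, 3), a conjugate of $ng^2$ commutes with an element of $Ng$, contradicting $\gamma=-1$.

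If $N=\mathbf Z_2^2$, then likewise $ng^3$ generates an inertia group over a component of $B_2$. Over a point where this component meets $B_6$ we get $G_x=G=\mathfrak A_4\times\mathbf Z_2$. This contradicts Lemma 1.4, 4).

*Case $m=4$.* Now $N$ is a $\mathbf Z[i]$-module of order at most $9$. It is thus a $2$-group or one of the simple modules $\mathbf Z_5$, $\mathbf Z_3^2$.

In the last two cases choose $x$ with $N_x\neq1$, using Lemma 1.3. If $\varphi(x)\in B_4$, then $N_x$ is a submodule, so $N_x=N$. This contradicts Lemma 1.4, 1). Otherwise the branch curve near $\varphi(x)$ is contained in the conic $B_2$ and has normal crossings. Then $G_x$ is abelian and generated by involutions, which is again impossible.

It remains to exclude $2$-groups of order at least $4$. By Lemma 1.2 we may assume $|N|=4$. If $\gamma=1$, then $G=\mathbf Z_2^2\times\mathbf Z_4$. Three elements of $Ng^2$ are not squares, and they give three distinct components of the conic $B_2$, which is absurd. Otherwise $N=\mathbf Z[i]/(2)$. Then $Ng$ consists of two conjugacy classes, and no element of one commutes with an element of the other. They give two components of $B_4$, whose intersection contradicts Lemma 1.4, 3). ∎

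**Proposition 3.2.** *If $m=3$, then $G=\mathbf Z_3$, $\mathbf Z_3^2$ or $\mathfrak A_4$.*

*Proof.* Every element outside $N$ has order $3$. Fix such a $g$. Its centralizer in $N$ is a $3$-group, so $|N|\equiv0$ or $1 \pmod 3$. The group $G$ is generated by elements of order $3$, so it has no subgroup of index $2$. Its Sylow $2$-subgroup is therefore trivial or non-cyclic. Since $|N|\le12$, we obtain $|N|\in\{1,3,4,7,9,12\}$. The first three values give the groups in the statement.

If $|N|=7$, let $x$ be fixed by $N$. By Lemma 1.4, 2), $G_x$ contains an element outside $N$. That element acts on $N$ with order $3$, contradicting Lemma 1.4, 1).

Let $|N|=9$. If $N$ had a generator $n$, then $ng$ would have order $9$. So $N=\mathbf Z_3^2$. If $G$ is abelian, the nine elements of $Ng$ give nine components of the sextic $B_3$, which is absurd. If not, $Ng$ consists of three conjugacy classes, and any two elements of different classes generate $G$. Over a common point of the corresponding components we get $N_x=\mathbf Z_3^2$, contradicting Lemma 1.4, 1).

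If $|N|=12$, equality holds in (1.1), so $X$ is smooth. Let $x$ be fixed by an involution of $N$. The Sylow $2$-subgroups of $G$ are $\mathbf Z_2^2$ and $N_x\subset SL_2$, so those of $G_x$ have order $2$. Hence $G_x$ has a subgroup of index $2$. This is impossible, since $G_x$ is generated by elements of order $3$. ∎

**Proposition 3.3.** *If $m=2$, then $G=D(N)$, where $N$ is $\mathbf Z_n$ with $1\le n\le8$, $\mathbf Z_2^2$, $\mathbf Z_2^3$, $\mathbf Z_2\times\mathbf Z_4$ or $\mathbf Z_2\times\mathbf Z_6$.*

*Proof.* By Proposition 1.6, $G=D(N)$ with $|N|\le18$. The surface $X_0=X/N$ is a double plane branched along an octic $B$ with simple singularities. We must exclude every abelian group of order at least $9$ other than $\mathbf Z_2\times\mathbf Z_6$. By Lemma 1.2, order $18$ reduces to order $9$.

*Step 1: cyclic groups and $\mathbf Z_2\times\mathbf Z_8$.* If $q=0$, then $e(S)=48-2|N|$, and an element of order $n$ has $48/\psi(n)$ fixed points. The resulting values of $b(N)$ are:

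| $N$ | $\mathbf Z_9$ | $\mathbf Z_{10}$ | $\mathbf Z_{11}$ | $\mathbf Z_{12}$ | $\mathbf Z_{13}$ | $\mathbf Z_{14}$ | $\mathbf Z_{15}$ | $\mathbf Z_{16}$ | $\mathbf Z_{17}$ | $\mathbf Z_2\times\mathbf Z_8$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $b(N)$ | $26/3$ | $26/3$ | $6$ | $8$ | $34/7$ | $6$ | $6$ | $5$ | $10/3$ | $8$ |

All of them contradict $b(N)\ge9$.

If $q=2$, only $\mathbf Z_9$ has to be considered. A generator $g$ acts non-trivially on $H^1(S,\mathbf Q)=\mathbf Q^4$, because $X_0$ is regular, and it necessarily acts with order $3$. Its determinant on $H^0(\Omega^1_S)$ is $1$. So $L(g)=5$ and $L(g^3)=2$, whence $\mu(g)=5$ and $\mu(g^3)=6$. But these two numbers must be congruent modulo $3$.

*Step 2: $\mathbf Z_2^4$ and $\mathbf Z_2^2\times\mathbf Z_4$.* The conjugacy classes in $G\setminus N$ are indexed by $N/2N$. Each of their elements has $8$ fixed points on the curve $C$ of Proposition 1.6. So each class is the inertia class of a part of $B$ of degree $8/|N/2N|$. This excludes $\mathbf Z_2^4$.

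For $\mathbf Z_2^2\times\mathbf Z_4$, the curve $B$ consists of eight lines, and $X_0$ has only points $\mathbf A_1$ and $\mathbf D_4$. Every $N_x$ then has exponent at most $2$. But elements of order $4$ have fixed points.

*Step 3: $\mathbf Z_3^2$.* If $q=0$, each of the four subgroups of order $3$ has $12$ fixed points on $S$. If $q=2$, then $N$ acts on $H^0(\Omega^1_S)$ through a non-trivial character and its inverse, and the four numbers are $6,15,15,15$. In both cases the total is at least $48$.

A non-trivial $N_x$ has order $3$, by Lemma 1.4. So $X_0$ and $B$ have a point of type $\mathbf A_{3k-1}$ or $\mathbf E_6$ below $x$. In the first case $X$ has three points $\mathbf A_{k-1}$ over it, and each gives $k$ fixed points on $S$. In the second case $X$ has three points $\mathbf D_4$. The central exceptional curve is not fixed pointwise, so the other three are permuted, and each point gives $2$ fixed points. Setting $k=2$ for $\mathbf E_6$, we obtain
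$$\sum k\ge16 .$$

Let $\mathcal J$ be the multiplier ideal of $\frac56B$. At a point $x^a+y^b=0$, it is generated by the monomials $x^iy^j$ with $\frac{i+1}a+\frac{j+1}b>\frac56$ (see [L], §9.3). Thus it has colength $k$ at each of the points above. Since $7>\frac56\cdot8$, Nadel vanishing ([L], §9.4) gives $H^1(\mathcal J(4))=0$. Therefore $\sum k\le h^0(\mathcal O_{\mathbf P^2}(4))=15$, a contradiction.

*Step 4: $\mathbf Z_4^2$.* By the count in Step 2, $B=C_0+C_1+C_2+C_3$, with one conic for each conjugacy class. Over a point of $C_i\cap C_j$, the group $N_x$ contains an element of order $4$. All branches of $B$ are smooth, so its singularities are of types $\mathbf A_{2k-1}$ and $\mathbf D_{2k}$. The latter have local class group $\mathbf Z_2^2$. Hence every point of $C_i\cap C_j$ has type $\mathbf A_{4k-1}$.

It follows that no three of the conics meet, that at most one is singular, and that the pencil spanned by any two contains a double line. We may assume that $C_0$ is smooth and that $C_i=C_0+\ell_i^2$ for $i=1,2,3$, with pairwise non-proportional linear forms $\ell_i$.

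For $i\ne j$ write $\alpha C_i+\beta C_j=\ell^2$, with $\alpha\beta\ne0$. Then $\alpha+\beta\neq0$ and
$$(\alpha+\beta)C_0=\ell^2-\alpha\ell_i^2-\beta\ell_j^2 .$$
So $\ell_i$ and $\ell_j$ are orthogonal for the form dual to $C_0$. Their squares $n_i,n_j$ are non-zero and satisfy $(1+n_i)(1+n_j)=1$. This forces $n_1=n_2=n_3=-2$. In suitable coordinates,
$$C_0=x^2+y^2+z^2,\quad C_1=C_0-2x^2,\quad C_2=C_0-2y^2,\quad C_3=C_0-2z^2 .$$

On $X_0:\ w^2=C_0C_1C_2C_3$, let $R_i$ be the reduced preimage of $C_i$. Put $\theta_j=R_0+R_j-2H$ and $\Theta=\{0,\theta_1,\theta_2,\theta_3\}$. Let $A\cong\mathbf Z_4^2$ be the subgroup of $\operatorname{Cl}(X_0)$ defining $X$.

By Lemma 2.1, a class of order $2$ gives a bidouble cover of the plane. This cover is obtained by adjoining the square root of a product of some of the $C_i$. Hence $\operatorname{Cl}(X_0)[2]$ is generated by the classes $R_i-H$. Their sum is zero, so this group has order at most $8$. A character of $N$ of order $2$ splits the four conjugacy classes into two pairs, so $2A=\Theta$.

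Consider the curves
$$L_1=\{x=0,\ w=i(z^4-y^4)\},\quad L_2=\{y=0,\ w=i(x^4-z^4)\},\quad L_3=\{z=0,\ w=i(y^4-x^4)\},$$
and the classes $\eta_1=L_3-L_2$, $\eta_2=L_1-L_3$, $\eta_3=L_2-L_1$. From $C_0C_1+C_2C_3=4y^2z^2$ we get
$$\operatorname{div}(w-iC_0C_1)=R_0+R_1+2L_3+2\iota L_2 .$$
Since $\iota L_2\sim H-L_2$, this gives $2\eta_1=\theta_1$. By cyclic symmetry $2\eta_j=\theta_j$ for all $j$. Also $\eta_1+\eta_2+\eta_3=0$.

The group $\{\eta:2\eta\in\Theta\}/\Theta$ has order at most $8$. Its two subgroups $A/\Theta$ and $\{0,\eta_1,\eta_2,\eta_3\}$ have order $4$, so they meet non-trivially. Therefore some $\eta_j$ lies in $A$, say $\eta_1$. But $H+\eta_1\sim L_3+\iota L_2$ is effective, contradicting Lemma 2.1, 2). ∎

## 4. Examples

The nine abelian groups occur by [DG], Theorem 1.1. We now construct covers with the groups
$$D(\mathbf Z_2\times\mathbf Z_6),\quad D(\mathbf Z_8),\quad D(\mathbf Z_5),\quad D(\mathbf Z_2\times\mathbf Z_4),\quad \mathfrak A_4 .$$
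By Lemma 1.2, quotients of the first two give $D(\mathbf Z_3)$, $D(\mathbf Z_6)$ and $D(\mathbf Z_4)$. This will complete the proof of the Theorem.

**Proposition 4.1.** *There is a Galois canonical cover of the plane with group $D(\mathbf Z_2\times\mathbf Z_6)$, branched along four pairwise osculating conics.*

*Proof.* Let $p=\frac49\sqrt{-3}$, and let $a$ be a root of $a^2-a+\frac8{27}$. Then $\mathbf Q(a)=\mathbf Q(\sqrt{-15})$. Let $B$ be the union of the smooth conics
$$C^\pm=x^2\pm2xy+ay^2+2pyz,\qquad E^\pm=x^2\pm2xz+az^2-2pyz .$$

*The singularities of $B$.* The conics $C^+$ and $C^-$ meet at $(0:0:1)$ with multiplicity $3$, and transversally at $(0:2p:-a)$. Likewise $E^+$ and $E^-$ meet at $(0:1:0)$ with multiplicity $3$, and transversally at $(0:a:2p)$. These four points are distinct, since $a^2\notin\mathbf Q$. Hence $B$ has no triple points, and the remaining intersections lie off the line $x=0$.

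For the symmetric matrices of the conics we compute
$$\begin{aligned}\det(sC^++tE^\pm)&=(a^2-a)st(s+t)-p^2(s+t)(s-t)^2\pm2p\,st(s-t)\\&=-p^2(s+\epsilon^{\pm1}t)^3,\end{aligned}$$
where $\epsilon=(-1+\sqrt{-3})/2$. The upper left $2\times2$ minor is $s\,(a(s+t)-s)$. It does not vanish at the singular member of the pencil, because $a\notin\mathbf Q(\epsilon)$. So that member has rank $2$, and $C^+$ meets $E^\pm$ with multiplicities $3$ and $1$. The symmetry $x\mapsto-x$ gives the same for $C^-$. Thus each pair of conics contributes one point $\mathbf A_5$ and one point $\mathbf A_1$.

*A class of order $3$.* We use a lattice argument familiar from the study of plane sextics (see [De]). Putting $u=x^2$, the octic descends to a curve on $\mathbf P(1,1,2)$ that misses the vertex. It has two components, each with one ordinary cusp, and they meet in $2\mathbf A_5+2\mathbf A_1$. The double cover $Y_0$ branched along this curve is a K3 surface with singularities $2\mathbf A_5+2\mathbf A_2+4\mathbf A_1$, where two nodes lie over the vertex.

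On the resolution, the exceptional curves and the hyperplane class of square $4$ span a lattice $M$ of rank $19$. The $3$-part of its discriminant group is $\mathbf Z_3^4$. Its orthogonal complement in the unimodular K3 lattice has rank $3$. Therefore the index of $M$ in its primitive closure is divisible by $3$.

We obtain an integral divisor class $v\notin M$, with $3v\in M$, that is a rational combination of the curves in the chains $\mathbf A_2$ and $\mathbf A_5$. Suppose it is non-integral on $\alpha$ chains $\mathbf A_2$ and on $\beta$ chains $\mathbf A_5$. Modulo $M$ we may arrange that $v^2=-(2\alpha+4\beta)/3$. Neither $v$ nor $-v$ is effective, since an effective class of degree zero lies in $M$. Riemann–Roch then gives $v^2\le-4$, so $\alpha=\beta=2$.

Let $X_0$ be the double plane branched along $B$. The class $v$ gives a $3$-torsion class on $Y_0$, which we pull back to a class $\eta$ on $X_0$. Since $X_0\to Y_0$ has degree $2$, the class $\eta$ has local order $3$ at all six points $\mathbf A_5$.

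*The cover.* Let $R_0,\dots,R_3$ be the reduced preimages of the four conics. Let $A\cong\mathbf Z_2\times\mathbf Z_6$ be generated by $\eta$ and the classes $\theta_{ij}=R_i+R_j-2H$. At a point of $R_k\cap R_l$, the class $\theta_{ij}$ is locally non-trivial exactly when one of $k,l$, but not both, lies in $\{i,j\}$. On each conic the sum in Lemma 2.2 is therefore

- $2+2+2=6$ for elements of order $3$;
- $(3+1)+(3+1)=8$ for elements of order $2$;
- $(1+1)+(1+1)+2=6$ for elements of order $6$.

Lemmas 2.2 and 2.1 finish the proof. ∎

**Proposition 4.2.** *There is a Galois canonical cover of the plane with group $D(\mathbf Z_8)$, branched along two conics and a quartic.*

*Proof.* Put
$$Q_1=x^2+y^2+z^2,\qquad Q_2=x^2-y^2+z^2,\qquad F=y^4-z^4-2x^2z^2,$$
and $T=(y+z)(y^2+z^2)+x^2z$. Expansion gives
$$F+Q_1Q_2=x^4,\qquad (y+z)^4Q_1-FQ_2=2T^2 .\tag{4.1}$$
The octic $FQ_1Q_2$ has four points $\mathbf A_7$ on $x=0$, two points $\mathbf A_3$ at $Q_1\cap Q_2$, and one point $\mathbf A_3$ at $(1:0:0)$. It has no other singularities.

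On $X_0:\ w^2=FQ_1Q_2$, let $R_j$ be the reduced preimage of $Q_j$, and set
$$L=\{x=0,\ w=iQ_1Q_2\},\qquad D=\{T=0,\ w=(y+z)^2Q_1\}.$$
By (4.1),
$$\operatorname{div}(w-iQ_1Q_2)=R_1+R_2+4L,\qquad \operatorname{div}\big(w-(y+z)^2Q_1\big)=R_1+2D .$$
Since $2R_j\sim2H$, the class $\eta=D+L-2H$ satisfies $8\eta=0$.

We compute its local classes. At the points $\mathbf A_7$ the surface is $uv=x^8/4$, where
$$u=w-iQ_1Q_2+ix^4/2,\qquad v=w+iQ_1Q_2-ix^4/2 .$$
The local class group is generated by $L=\{x=u=0\}$. A smooth curve with parameter $x$, on which $v$ vanishes to order $k$, has class $kL$. At those of the four points through which $D$ passes, $x$ is a parameter on $D$.

- At $(0:i:1)$, both $Q_1$ and $v$ have order $2$ on $D$. So $\eta$ has class $3$.
- At $(0:-i:1)$, $u$ has order $2$ and $v$ has order $6$. So $\eta$ has class $7$.
- The curve $D$ does not pass over $(0:1:1)$. So $\eta$ has class $1$.
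- At $(0:-1:1)$, both $w$ and $Q_2$ have order at least $4$ on $D$, so $u$ and $v$ have order $4$. So $\eta$ has class $5$.

In particular $\eta$ has order $8$. At the two points of $Q_1\cap Q_2$, the class $2\eta=2L-R_1$ is not Cartier, so $\eta$ generates the local class group $\mathbf Z_4$.

On each of $Q_1$ and $Q_2$, the sum in Lemma 2.2 for $j\eta$ is thus $6$ when $j$ is odd, and $8$ when $j=2,4,6$. Lemmas 2.2 and 2.1 now apply to $A=\langle\eta\rangle$. ∎

The remaining examples come from covers of the quadric cone.

**Lemma 4.3.** *Let $\rho:Y\to\mathbf P(1,1,2)$ be a Galois cover with group $G$, étale over the vertex. Assume that $Y$ has canonical singularities and that $\omega_Y$ is trivial. Then $G$ is the Galois group of a canonical cover of the plane.*

*Proof.* Let $c(y,z)$ be a general quadratic form. Let $\varphi:X\to\mathbf P^2$ be the normalized pull-back of $\rho$ under
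$$(x:y:z)\longmapsto(y:z:x^2+c).$$
The double cover $X\to Y$ is branched along a smooth curve missing the singular points, and at the nodes over the vertex. Over those nodes $X$ is smooth. So $X$ is irreducible, has canonical singularities, and satisfies $\omega_X=\varphi^*\mathcal O(1)$. Moreover
$$H^0(\omega_X)=H^0(\mathcal O_Y)\oplus H^0(\mathcal O_Y(\Lambda)),$$
where $\Lambda$ is the preimage of a line of the cone.

Blowing up the nodes over the vertex turns the pencil of the curves $\Lambda$ into a fibration over $\mathbf P^1$, with fibre $\Phi$. The exceptional curves $E_i$ are sections, so $\Phi$ is connected. The pull-back of $\Lambda$ is $\Phi+\frac12\sum E_i$. Hence $h^0(\Lambda)=h^0(\Phi)=2$, and $p_g(X)=3$. ∎

**Proposition 4.4.** *The groups $D(\mathbf Z_5)$, $D(\mathbf Z_2\times\mathbf Z_4)$ and $\mathfrak A_4$ are Galois groups of canonical covers of the plane.*

*Proof.* It suffices to construct $Y$ as in Lemma 4.3.

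*The dihedral groups.* Consider the following del Pezzo surfaces $T$ with an action of $N$.

- $T$ has degree $5$, and $N=\mathbf Z_5$ is generated by $(x,y)\mapsto(y,(1+y)/x)$.
- $T=\mathbf P^1\times\mathbf P^1$, and $N=\mathbf Z_2\times\mathbf Z_4$ is generated by $(x,y)\mapsto(-x,-y)$ and $(x,y)\mapsto(y,1/x)$.

In both cases $N$ preserves $dx\wedge dy/xy$. In the first case the polar divisor is a pentagon, on which $N$ acts freely. In the second it is a quadrangle, on which only the vertices have non-trivial stabilizers, and these act by $-1$. So all stabilizers are cyclic subgroups of $SL_2$. Hence $T/N$ is a del Pezzo surface of degree $1$ with singularities of type $\mathbf A$ (compare [MZ]).

Blowing up the anticanonical base point gives a Weierstrass fibration $R\to\mathbf P^1$. Its singular fibres have Kodaira types $I_n$, $II$, $III$ or $IV$. Let $\Gamma\cong\mathbf P^1$ be a general fibre of a conic bundle on $T$. Then $\Gamma\to\mathbf P^1$ has degree $-K_T\cdot\Gamma=2$. The image of $\Gamma$ in $R$ avoids the zero section and the singular points of the fibres.

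Because of the fibre types, $Y_1=R\times_{\mathbf P^1}\Gamma$ is a minimal Weierstrass model. It is thus a K3 surface with canonical singularities. The map $\Gamma\to R$ gives a section $Q$ in its smooth locus, disjoint from the zero section $O$. We can therefore write $Y_1$ as
$$\upsilon^2=\xi^3+a_2\xi^2+a_4\xi+b^2,\qquad Q=(0,b),$$
with binary forms $a_2,a_4,b$ of degrees $4,8,6$. Setting $u=(\upsilon-b)/\xi$ and $w=2\xi+a_2-u^2$ gives
$$Y_0:\quad w^2=(u^2-a_2)^2+8bu-4a_4 .$$
This is a double cover of $\mathbf P(1,1,2)$, étale over the vertex. It is obtained from $Y_1$ by contracting $O$ and $-Q$ to the two nodes over the vertex.

The cover $T\to T/N$ induces an $N$-cover $Y\to Y_0$ that is étale in codimension $1$. It is connected because anticanonical curves on $T$ are connected. It is étale over the two nodes because $O$ and $-Q$ are simply connected curves in the smooth locus of $Y_1$. By Lemma 2.1, $Y\to\mathbf P(1,1,2)$ is Galois with group $D(N)$, and it satisfies the hypotheses of Lemma 4.3.

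*The group $\mathfrak A_4$.* Let $\epsilon$ be a primitive cube root of unity, and let $V\subset(\mathbf P^1)^4$ be the divisor
$$(t_1-t_2)(t_3-t_4)+\epsilon\,(t_1-t_3)(t_2-t_4)=0 .$$
It is invariant under $\mathfrak A_4$ and under $PGL_2$. Its equation is a non-degenerate quadratic form in the differences $t_i-t_4$. So $V$ is singular only along the small diagonal, with transversal type $\mathbf A_1$.

The map $(\mathbf P^1)^4\to\mathbf P^4$ identifies $V/\mathfrak A_4$ with the smooth quadric of equianharmonic binary quartics. By adjunction, $\omega_V$ is the pull-back of $\mathcal O(-1)$. A general tangent hyperplane section of this quadric is a general translate of a quadric cone under $SO_5$. Let $Y\subset V$ be its preimage. By Kleiman's transversality theorem, $Y$ has only nodes and is étale over the vertex. It is connected because it is ample, and $\omega_Y$ is trivial by adjunction. ∎

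## 5. Galois covers of the other surfaces of minimal degree

**Theorem 5.1.** *The degree of a Galois canonical cover of a surface of minimal degree belongs to*
$$\{2,\ 3,\ 4,\ 6,\ 8,\ 9,\ 10,\ 12,\ 14,\ 16,\ 18,\ 24\},$$
*and it is at most $18$ unless the target is the plane. In particular, a Galois canonical cover of prime degree has degree $2$ or $3$.*

*Proof.* By Section 3 we may assume that $W$ is not the plane. By (1.1), either $d\le18$, or $W$ is a quadric, $q=0$ and $d\le22$.

Suppose first that $d$ is odd. On a smooth scroll, the preimage $F$ of a line of the ruling has $F^2+K_XF=d$. On the Veronese surface, the preimage $F$ of a conic has $F^2+K_XF=3d$. These numbers are even by adjunction, so $W$ is a cone.

Then $X/N$ is regular by Lemma 1.5, and Proposition 1.6 applied to it gives $m=3$. Thus $d\in\{3,9,15,21\}$. If $d=15$, then $G$ is cyclic and $X$ is regular, so a generator contradicts Proposition 1.6, 1). If $d=21$, then $N=\mathbf Z_7$, and Lemma 1.3 gives the non-integral value $\mu=60/8$.

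It remains to exclude $d=20$ and $d=22$ on a quadric, with $q=0$. If $d=22$, then $N=\mathbf Z_{11}$ and $b(N)=(16+50)/11=6<11$. If $d=20$ and $m=2$, then $N=\mathbf Z_{10}$ and a generator has $\mu=60/18$. Both contradict Lemma 1.3.

Finally let $d=20$ and $m=4$, so that $N=\mathbf Z_5$ and the elements of order $4$ act faithfully on it. Let $x$ be fixed by $N$. By Lemma 1.4, 1), $\varphi(x)\notin B_4$. The curve $B_2$ is reduced of degree $3$, so it has normal crossings on the smooth locus of the quadric. If $\varphi(x)$ were a smooth point, $G_x$ would be a $2$-group by Lemma 1.4. Hence $\varphi(x)$ is the vertex of a cone.

On the local double cover $\mathbf C^2$ of the vertex, the preimage of $B_2$ is smooth or has an ordinary triple point. Let $\Gamma$ be as in the proof of Lemma 1.4, and let $\Gamma_1\subset\Gamma$ be the subgroup of index $2$ corresponding to this local cover. Then $\mathbf C^2/(\Gamma_1\cap SL_2)$ is the double cover branched along the preimage of $B_2$, so it is smooth or of type $\mathbf D_4$. Therefore $\Gamma$ is a $2$-group, contradicting $N\subset G_x$. ∎

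By Lemma 2.1, the one group left undecided by the main theorem corresponds to the following question.

**Question 5.2.** Is there a plane octic with simple singularities whose double plane has a divisor class $\eta$ of order $7$ with $|H+j\eta|=\emptyset$ for $1\le j\le6$?
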